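\documentclass[letterpaper, 10 pt, conference]{ieeeconf}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{\LARGE \bf Contraction Metric Sets, Output Feedback, and an Exact Convex Solution of $H^\infty$ Tracking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of making a nonlinear system follow any of its trajectories with a prescribed $L^2$ gain from disturbance to error. The known convex conditions, based on contraction metrics or linear parameter-varying (LPV) methods, are only sufficient. We show that they become necessary once the usual pair of control and observer metrics is replaced by a convex set of pairs. This gives an exact convex solution of the output-feedback problem for LPV systems, and for nonlinear systems under small perturbations. The optimal gain over all causal controllers is approached by finite-dimensional ones. Next we prove that for state feedback the same condition is exact for perturbations of any size. Finally, we give a hierarchy of semidefinite programs that attains every strictly achievable gain for polynomial systems on compact operating sets.
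\end{abstract}

\section{Introduction}

For linear systems the $H^\infty$ control problem has a complete answer. A gain bound can be met by output feedback exactly when a control condition, an observer condition and a coupling condition hold \cite{dgkf}, and all three can be written as linear matrix inequalities (LMIs) \cite{ga}. For nonlinear systems, state feedback leads to a non-convex Hamilton-Jacobi-Isaacs inequality \cite{vds}. Output feedback leads to an infinite-dimensional information state \cite{jb}, \cite{bb}, or to designs valid near one equilibrium \cite{ia}.

Manchester and Slotine \cite{ms14} asked instead for a gain bound about {\em every} trajectory. They showed that a state-dependent LMI for a {\em control contraction metric} provides such a bound by state feedback, and they gave a dual inequality for observers; see also \cite{ms17}, \cite{ms18}. Output-feedback designs in this spirit appear in \cite{koelewijn}. All of these conditions are sufficient. Necessity has been obtained by assuming a smooth incremental Lyapunov function \cite{yi}. Finsler metrics were introduced in \cite{chaffey}, which left open when the search for them is convex.

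The same gap is familiar in gain scheduling, where the standard LPV conditions \cite{ag}, \cite{wu} can be arbitrarily conservative. The closest exact results that we know are those of Lee and Dullerud \cite{ld}, extended in \cite{essick}. They treat discrete-time systems with finitely many modes, and are exact within the class of linear controllers with a finite memory of the modes. There are also exact conditions for stabilization by linear switching compensators \cite{bmm} and for gain analysis \cite{hh}, and path-complete bounds for state-feedback control \cite{ninite}.

In this paper we close the gap. We keep the three classical inequalities, but we attach to each state a convex {\em set} of pairs $(W,M)$ of control and observer metrics. The dissipation inequality is imposed on a pair only in the directions in which that pair is extremal. The resulting problem is convex, and it is feasible if and only if some causal controller achieves the gain. That controller may be nonlinear, discontinuous and of infinite order. To our knowledge this is the first necessary and sufficient convex condition for either the nonlinear tracking problem or the continuous-time LPV problem.

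Several of our tools are borrowed. The filter and its information state are standard \cite{bb}. Convex conjugates and maxima of quadratics were used for differential inclusions in \cite{goebel}. The regularization in Section \ref{sec:converse} adapts Krylov's ``shaking of the coefficients'' \cite{krylov}. Section \ref{sec:global} combines the path integration of \cite{ms14}, \cite{ms17} with the control by a guide of \cite{ks}.

In Section \ref{sec:sets} we state the main theorem and construct the controller. Section \ref{sec:converse} proves the converse. Section \ref{sec:global} gives the global result for state feedback. Section \ref{sec:comp} treats computation, and shows by example that the output-feedback result cannot be made global for general nonlinear systems.

\section{Preliminaries}

We study the system
\begin{equation}\label{eq:sys}
\dot x=f(x,u,w)+d,\quad z=g(x,u),\quad y=h(x,w)+\nu,
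\end{equation}
with state $x\in\RR^n$, control $u\in\RR^m$, disturbance $w\in\RR^q$, performance output $z$ and measurement $y$. The inputs $d,\nu$ serve to express internal stability. We assume that $f,g,h$ are $C^2$, and that they and their Jacobians are Lipschitz with constant $\ell\ge1$.

Fix a set $\Theta$ of operating points $\theta=(x,u,w)$, and let $\Theta^r$ be its $r$-neighbourhood. A {\em target} is a solution $\theta(t)=(x^\star,u^\star,w^\star)$ of \eqref{eq:sys} on some interval $[0,T]$, with $d=\nu=0$ and piecewise-continuous inputs. Its outputs are $z^\star,y^\star$. A {\em controller} is any causal map from the target and $y\in L^2$ to $u\in L^2$. In particular, it does not know the future of the target.

If $\Theta$ is compact, any smooth system can be modified away from $\Theta$ to satisfy the Lipschitz assumption. Our condition involves only the data near $\Theta$, and the controller of Theorem \ref{thm:main} keeps the system there.

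Write $\delta,v,\omega,\zeta,\delta_y$ for the deviations of $x,u,w,z,y$ from the target. To first order they obey the differential dynamics
\begin{equation}\label{eq:diff}
\begin{aligned}
\dot\delta&=A\delta+Bv+E\omega+d,\\
\zeta&=C\delta+Dv,\qquad \delta_y=G\delta+J\omega+\nu,
\end{aligned}
\end{equation}
where the matrices are the Jacobians at $\theta(t)$. We use $|\cdot|$ for Euclidean and Frobenius norms, and $\|\cdot\|$ for the $L^2[0,T]$ norm. The letter $K$ denotes constants that may change from line to line. The performance requirement is
\begin{multline}\label{eq:perf}
\epsilon|\delta(T)|^2+(1+\epsilon)\|\zeta\|^2+\epsilon\|\delta\|^2+\epsilon\|v\|^2\\
\le(\alpha^2-\epsilon)\|\omega\|^2+\epsilon^{-1}\big(|\delta(0)|^2+\|d\|^2+\|\nu\|^2\big).
\end{multline}
Holding for some $\epsilon>0$, this expresses internal stability with a gain strictly less than $\alpha$. It persists when $\epsilon$ is decreased, so we take $\epsilon\le\min(1,\alpha^2/2)$.

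Each of the following definitions asks for $\epsilon,r>0$ that serve for all $T$ and all targets in $\Theta^r$. We say that $\alpha>0$ is:
\begin{itemize}
\item {\em globally achievable} if, under some controller, the closed loop has a solution for all $\delta(0)$ and all $\omega,d,\nu\in L^2$, and every solution satisfies \eqref{eq:perf};
\item {\em locally achievable} if this holds whenever $|\delta(0)|$, $|\omega(t)|$, $|d(t)|$, $|\nu(t)|\le r$;
\item {\em differentially achievable} if there is a causal map from the target and bounded $\delta_y$ to $v\in L^2$, such that every solution of \eqref{eq:diff} with this $\delta_y$ and $v$, and with $\omega,d,\nu\in L^2$, satisfies \eqref{eq:perf}.
\end{itemize}

We will use the following {\em absorption} property, which is immediate from Young's inequality. Suppose $d,\nu,\zeta$ are altered pointwise by at most $\kappa(|\delta|+|v|+|\omega|)$, with $\kappa$ small depending only on $\epsilon$. Then \eqref{eq:perf} remains true with $\epsilon/2$. The same applies to its pointwise form.

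\subsection{Weighted Signals and the $H^\infty$ Filter}

Put $\beta=\alpha^2-\epsilon$ and
\[
\bar\omega=(\sqrt\beta\,\omega,\ d/\sqrt\epsilon,\ \nu/\sqrt\epsilon),\quad
\bar\zeta=(\sqrt{1+\epsilon}\,\zeta,\ \sqrt\epsilon\,\delta,\ \sqrt\epsilon\,v).
\]
Then \eqref{eq:diff} becomes
\begin{equation}\label{eq:wdiff}
\dot\delta=A\delta+Bv+\bar E\bar\omega,\ \ \bar\zeta=\bar C\delta+\bar Dv,\ \ \delta_y=G\delta+\bar J\bar\omega,
\end{equation}
with $\bar E=[E/\sqrt\beta,\ \sqrt\epsilon I,\ 0]$ and $\bar J=[J/\sqrt\beta,\ 0,\ \sqrt\epsilon I]$. Note that $\bar J\bar J'\ge\epsilon I$ and $\bar D'\bar D\ge\epsilon I$. Requirement \eqref{eq:perf} now reads
\[
\epsilon|\delta(T)|^2+\|\bar\zeta\|^2\le\epsilon^{-1}|\delta(0)|^2+\|\bar\omega\|^2 .
\]
Let $R=(\bar J\bar J')^{-1}$ and $\Lambda=G+\bar J\bar E'N$. The filter is
\begin{equation}\label{eq:filter}
\begin{aligned}
\dot N&=-NA-A'N-\bar C'\bar C-N\bar E\bar E'N+\Lambda'R\Lambda,\\
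\dot{\hat\delta}&=A\hat\delta+Bv+N^{-1}(\bar C'\hat\zeta+\Lambda'Re),
\end{aligned}
\end{equation}
where $\hat\zeta=\bar C\hat\delta+\bar Dv$, $e=\delta_y-G\hat\delta$, $N(0)=N_0I$ and $\hat\delta(0)=0$. The matrix $N$ does not depend on $v$ or $\delta_y$. With $\chi=\int_0^t(e'Re-|\hat\zeta|^2)$, the {\em information state} is
\[
\Pi(\xi)=(\xi-\hat\delta)'N(\xi-\hat\delta)+\chi .
\]

\begin{lemma}\label{lem:filter}
As long as $N$ exists and is positive definite, the following hold.
\begin{enumerate}
\item[(i)] $N\le KI$, where $K$ depends only on $\ell,\epsilon,N_0$.
\item[(ii)] For any solution of \eqref{eq:wdiff}, the error $a=\delta-\hat\delta$ satisfies
\[
\tfrac{d}{dt}a'Na\le|\bar\omega|^2-|\bar\zeta|^2+|\hat\zeta|^2-e'Re,
\]
with equality if $\bar\omega=\bar E'Na+\bar J'R(e-\Lambda a)$.
\item[(iii)] $\Pi(\xi)$ is the minimum of $N_0|\delta(0)|^2+\int_0^t(|\bar\omega|^2-|\bar\zeta|^2)$ over the solutions with the given $v,\delta_y$ and with $\delta(t)=\xi$.
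\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varpi=\bar\omega-\bar E'Na$, so that $\bar J\varpi=e-\Lambda a$. Substituting \eqref{eq:filter} shows that the right side in (ii) exceeds the left by $\varpi'(I-\bar J'R\bar J)\varpi$. Since $\bar J'R\bar J$ is an orthogonal projection, (ii) follows.

Integrating (ii) gives the lower bound in (iii). It is attained by solving the linear equation for $a$ backwards from $\xi-\hat\delta(t)$ with the stated $\bar\omega$, which satisfies $Ga+\bar J\bar\omega=e$.

For (i), let $a$ be a unit eigenvector of $N$ with eigenvalue $\lambda$. The vector $(E'Na/\sqrt\beta,\,0,\,Ga/\sqrt\epsilon)$ is mapped to $\Lambda a$ by $\bar J$, so its squared norm is at least $a'\Lambda'R\Lambda a$. Hence $a'\dot Na\le2\ell\lambda+\ell^2/\epsilon-\epsilon\lambda^2$, which is negative for large $\lambda$.
\end{proof}

\section{Contraction Metric Sets}\label{sec:sets}

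A {\em metric set} assigns to each $x$, in an open set containing the states that occur in $\Theta^r$, a nonempty compact convex set $\cW(x)$ of pairs $(W,M)$ of symmetric matrices. For a fixed $\mu>0$, every pair must satisfy the coupling condition
\begin{equation}\label{eq:coupling}
\mu I\le\begin{bmatrix}W&I\\I&M\end{bmatrix}\le\mu^{-1}I .
\end{equation}
In particular $W-M^{-1}\ge\mu I$. The set is described by its support function, whose restriction to rank-one $P$ we call the {\em envelope}:
\begin{align*}
\Phi(x,P,\Sigma)&=\max_{(W,M)\in\cW(x)}\big[\tr WP-\tr M\Sigma\big],\\
H(x,p,\Sigma)&=\Phi(x,pp',\Sigma).
\end{align*}
We require $H$ to be $C^1$ near every point with $\Sigma\ge0$ and $(p,\Sigma)\ne0$. At such a point, every maximizing pair has $2Wp=H_p$ and $M=-H_\Sigma$.

For vectors $p,\eta$ and matrices $L\in\RR^{n\times n}$, $\Omega\in\RR^{q\times n}$, take a maximizing pair at $(x,p,LL')$ and define
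\begin{align*}
\cD={}&H_xf-2p'W(A'p+C'\eta)+|\eta|^2-\alpha^{-2}|E'p|^2\\
&-2\tr\big[L'M(AL+E\Omega)\big]+\alpha^2|\Omega|^2-|CL|^2 .
\end{align*}
The terms involving $H,W,M$ are zero when $(p,L)=0$. Our condition is
\begin{multline}\label{eq:cond}
\cD+\rho|B'p+D'\eta|^2+\rho|GL+J\Omega|^2\\
\ge\mu\big(|p|^2+|\eta|^2+|L|^2+|\Omega|^2\big).
\end{multline}
The left side is affine in $(H,\rho)$ and concave in $\alpha^2$. Convex combinations of envelopes are the envelopes of Minkowski combinations of metric sets. Hence \eqref{eq:coupling} and \eqref{eq:cond} are jointly convex in $(\cW,\rho,\alpha^2)$.

If $\cW(x)$ is a single pair, then \eqref{eq:cond} splits in two. The part in $(p,\eta)$ is the robust control inequality of \cite{ms14}, made strict and with the gain eliminated. The part in $(L,\Omega)$ is the $H^\infty$ form of the observer inequality of \cite{ms14}. For constant data these are the LMIs of \cite{ga}. In general, $p$ is a costate for the estimate, and the columns of $L$ are errors that the measurement does not reveal.

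\begin{theorem}\label{thm:main}
For any $\alpha>0$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\alpha$ is locally achievable;
\item[(b)] $\alpha$ is differentially achievable;
\item[(c)] for some $r,\mu,\rho>0$ there is a metric set satisfying \eqref{eq:cond} for all $\theta\in\Theta^r$ and all $p,\eta,L,\Omega$.
\end{enumerate}
When they hold, the gain is achieved by the controller \eqref{eq:filter}, \eqref{eq:online}, \eqref{eq:v}, which has $n+n(n+1)/2$ states.
\end{theorem}

\begin{remark}
The proof that (b) and (c) are equivalent uses only that $f$ is Lipschitz and that the matrices in \eqref{eq:diff} are bounded Lipschitz functions of $\theta$. They need not be Jacobians, and $x$ need not have the dimension of $\delta$. It therefore gives an exact solution of the LPV synthesis problem, for signals of any size. Rate-bounded parameters are placed in $x$, with their rates as inputs. Parameters without rate bounds are themselves inputs.
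\end{remark}

\subsection{A Weighted Form of the Condition}

Let $\bar\cD$ be $\cD$ with $(C,E,\eta,\Omega,\alpha)$ replaced by $(\bar C,\bar E,\bar\eta,\bar\Omega,1)$. Call $(\bar\eta,\bar\Omega)$ {\em admissible} for $(p,L)$ if $B'p+\bar D'\bar\eta=0$ and $GL+\bar J\bar\Omega=0$. The admissible choices are exactly
\begin{equation}\label{eq:adm}
\begin{aligned}
\bar\eta&=\big(\eta/\sqrt{1+\epsilon},\ \eta_2,\ -(B'p+D'\eta)/\sqrt\epsilon\big),\\
\bar\Omega&=\big(\sqrt\beta\,\Omega,\ \Omega_2,\ -(GL+J\Omega)/\sqrt\epsilon\big),
\end{aligned}
\end{equation}
with $\eta,\eta_2,\Omega,\Omega_2$ free. Substitution gives
\begin{multline}\label{eq:ident}
\bar\cD=\cD+\epsilon^{-1}\big(|B'p+D'\eta|^2+|GL+J\Omega|^2\big)-\mathcal R\\
+|\eta_2|^2-2\sqrt\epsilon\,p'W\eta_2+|\Omega_2|^2-2\sqrt\epsilon\tr L'M\Omega_2,
\end{multline}
where
\begin{align*}
\mathcal R={}&\tfrac{\epsilon}{1+\epsilon}|\eta|^2+(\beta^{-1}-\alpha^{-2})|E'p|^2\\
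&+\epsilon\big(|p|^2+|\Omega|^2+|L|^2+|CL|^2\big).
\end{align*}
The second line of \eqref{eq:ident} is at least $-\epsilon\mu^{-2}(|p|^2+|L|^2)$. Hence (c) implies that, for small $\epsilon$ and all admissible $(\bar\eta,\bar\Omega)$,
\begin{equation}\label{eq:wcond}
\bar\cD\ge\tfrac\mu2\big(|p|^2+|L|^2\big).
\end{equation}

\subsection{The Controller}

Fix such an $\epsilon$, and run the filter with $N_0=2/\mu$. At each time, solve the convex problem
\begin{equation}\label{eq:online}
\min\big\{\hat\delta'(W-N^{-1})^{-1}\hat\delta:\ (W,M)\in\cW(x^\star),\ M\le N\big\}
\end{equation}
and apply $u=u^\star+v$, where
\begin{equation}\label{eq:v}
p=(W-N^{-1})^{-1}\hat\delta,\quad v=-(\bar D'\bar D)^{-1}(B'+\bar D'\bar CW)p .
\end{equation}
Thus the controller selects, among the pairs compatible with its current information, the one in which the estimate is shortest. We now prove that (c) implies (a) and (b).

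\begin{proof}
{\em Step 1: the filter exists and \eqref{eq:online} is feasible.} Consider the linear flow
\begin{equation}\label{eq:hidden}
\dot L=AL+\bar E\bar\Omega,\qquad\bar\Omega=(\bar E'N-\bar J'R\Lambda)L .
\end{equation}
It satisfies $GL+\bar J\bar\Omega=0$. Lemma \ref{lem:filter}(ii), applied to each column with $v=\delta_y=0$, gives $\frac{d}{dt}\tr L'NL=|\bar\Omega|^2-|\bar CL|^2$. By \eqref{eq:wcond} with $p=\bar\eta=0$,
\[
\tfrac{d}{dt}\big[\tr L'NL+H(x^\star,0,LL')\big]=\bar\cD\ge\tfrac\mu2|L|^2 .
\]
Lemma \ref{lem:filter}(i) gives $|\dot L|\le K|L|$. So for a small fixed $\kappa>0$, the bracket minus $\kappa|L|^2$ is nondecreasing, and it is nonnegative at $t=0$. Since the flow is invertible,
\[
\tr N\Sigma+H(x^\star,0,\Sigma)\ge\kappa\tr\Sigma\quad\text{for all }\Sigma\ge0 .
\]
By the minimax theorem, some pair in $\cW(x^\star)$ has $N-M\ge\kappa I$. In particular $\mu I\le N\le KI$, so $N$ exists for all time.

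{\em Step 2: the control is well defined.} For $\Sigma\ge0$ let
\[
F(p,\Sigma)=2p'\hat\delta+p'N^{-1}p-\tr N\Sigma-H(x^\star,p,\Sigma).
\]
Any pair feasible in \eqref{eq:online} has $\mu I\le W-N^{-1}\le\mu^{-1}I$ and
\begin{equation}\label{eq:Fbound}
F(p,\Sigma)\le2p'\hat\delta-p'(W-N^{-1})p-\tr(N-M)\Sigma .
\end{equation}
By Step 1, $F$ attains its maximum $U$. We have $\mu|\hat\delta|^2\le U\le\mu^{-1}|\hat\delta|^2$, and $U$ is at most the value of \eqref{eq:online}.

If $\hat\delta\ne0$, a maximizer $(p,\Sigma)$ is nonzero, so $H$ is differentiable there. In terms of a pair attaining $H$, the first-order conditions are
\[
(W-N^{-1})p=\hat\delta,\quad M\le N,\quad\tr(N-M)\Sigma=0 .
\]
This pair is feasible and has cost $U$, so $U$ equals the value of \eqref{eq:online}. For any solution of \eqref{eq:online}, with $p$ as in \eqref{eq:v}, inequality \eqref{eq:Fbound} gives
\[
F(\tilde p,\tilde\Sigma)\le U-\mu|\tilde p-p|^2\quad\text{for all }\tilde p\text{ and }\tilde\Sigma\ge0 .
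\]
Hence $p$ and $Wp=\hat\delta+N^{-1}p$ are unique, and by compactness they are continuous in $(x^\star,N,\hat\delta)$. Adding this inequality for two values of $\hat\delta$ shows that $p$ is $\mu^{-1}$-Lipschitz in $\hat\delta$. The closed loop is therefore a Lipschitz differential equation. Also $|p|\ge\mu|\hat\delta|$, and $U$ is locally Lipschitz in $(x^\star,N,\hat\delta)$.

{\em Step 3: dissipation.} Fix a time at which $\hat\delta\neq0$, and a maximizer $(p,LL')$. Hold $p$ fixed and move $L$ by \eqref{eq:hidden}. At nearby times $U\ge F(p,LL')$, with equality at the chosen time. So for almost every such time the two derivatives agree.

Put $b=N^{-1}p$ and $\bar\eta=\bar CWp+\bar Dv=\hat\zeta+\bar Cb$. By \eqref{eq:v}, $B'p+\bar D'\bar\eta=0$. We obtain
\begin{align*}
\dot U={}&2p'\dot{\hat\delta}-b'\dot Nb-2p'W(A'p+\bar C'\bar\eta)\\
&+|\bar\eta|^2-|\bar E'p|^2-\bar\cD\\
={}&2b'\Lambda'Re-b'\Lambda'R\Lambda b-|\hat\zeta|^2-\bar\cD .
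\end{align*}
The second equality uses \eqref{eq:filter}, $Wp=\hat\delta+b$ and $p'Bv=-\bar\eta'\bar Dv$. By \eqref{eq:wcond},
\[
\dot U\le e'Re-|\hat\zeta|^2-\tfrac12\mu^3|\hat\delta|^2 .
\]
This also holds almost everywhere on $\{\hat\delta=0\}$, where $\dot U=0$ and $\hat\zeta=0$. Adding Lemma \ref{lem:filter}(ii), the function $\mathcal V=a'Na+U$ satisfies
\begin{equation}\label{eq:Vdot}
\dot{\mathcal V}\le|\bar\omega|^2-|\bar\zeta|^2-\tfrac12\mu^3|\hat\delta|^2 .
\end{equation}
Since $\mathcal V$ is uniformly comparable to $|\delta|^2+|\hat\delta|^2$, integration gives \eqref{eq:perf} with a smaller $\epsilon$. This proves (b).

The deviations of \eqref{eq:sys} obey \eqref{eq:diff} with $d,\nu,\zeta$ altered by at most $\ell(|\delta|+|v|+|\omega|)^2$. While $\mathcal V$ and $\omega$ are small, absorption gives \eqref{eq:Vdot} with $\epsilon/2$ in the weights. In particular
\[
\dot{\mathcal V}\le-\mathcal V/K+K\big(|\omega|^2+|d|^2+|\nu|^2\big).
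\]
For small $r$ this keeps $\mathcal V$ small for all time, and (a) follows.
\end{proof}

\section{Converse Results}\label{sec:converse}

We complete the proof of Theorem \ref{thm:main} by showing that (a) implies (b), and that (b) implies (c).

\subsection{From the System to its Differential Dynamics}

The controller in (a) need not be differentiable, so we take weak limits.

\begin{proof}
Fix a free ultrafilter on the sequence $s=1,\frac12,\frac13,\dots$. Given a target on $[0,T]$ and a bounded $\delta_y$, let $u^\star+sv_s$ be the response of the controller to $y^\star+s\delta_y$.

Choose $\delta(0)$ and bounded $\omega,d$. Drive \eqref{eq:sys} from $x^\star(0)+s\delta(0)$ with this control and the inputs $w^\star+s\omega$ and $sd$. Write the state as $x^\star+s\delta_s$. This is a closed-loop solution for the sensor noise
\[
s\nu_s=y^\star+s\delta_y-h(x^\star+s\delta_s,\,w^\star+s\omega),
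\]
and $|\nu_s|\le K(1+|\delta_s|)$. For small $s$, as long as $sK(1+|\delta_s|)\le r$, inequality \eqref{eq:perf} applies and gives $|\delta_s(t)|^2\le K+K\int_0^t|\delta_s|^2$. By Gr\"onwall's inequality $\delta_s$ is bounded independently of $s$. So for small $s$, \eqref{eq:perf} holds on all of $[0,T]$, and $v_s$ is bounded in $L^2$.

Let $v$ be the weak limit of $v_s$ along the ultrafilter. It depends only on the target and $\delta_y$, and it does so causally. The Taylor remainders in $\dot\delta_s$ and in $(z-z^\star)/s$ are $O(s)$ in $L^1$ and bounded in $L^2$. Hence $\delta_s$ and $\nu_s$ converge uniformly, and $(z-z^\star)/s$ converges weakly, to the corresponding signals of \eqref{eq:diff}. Weak lower semicontinuity of the norm gives \eqref{eq:perf}. With $v$ and $\delta_y$ fixed, it extends by continuity to $\omega,d\in L^2$.
\end{proof}

\subsection{From a Controller to a Metric Set}

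The idea is that each information state reached by a successful controller yields a coupled pair $(W,M)$. We collect these pairs and then smooth their support function.

Suppose (b) holds with constants $2\epsilon$ and $2r$. A {\em $\sigma$-chain} is a piecewise-constant $\theta(t)\in\Theta^r$, with state component $x_\theta$, together with a curve $\tilde x$ such that
\[
\dot{\tilde x}=f(\theta),\qquad|\tilde x-x_\theta|\le\sigma .
\]
The target that starts at $\tilde x(0)$ and has the same inputs depends causally on the chain. On $[0,T]$ it stays within $\sigma\exp(\ell T)$ of $\theta(t)$, so the two sets of Jacobians are close. By absorption, for every $T$ there is a $\sigma>0$ with the following property. The controller, run on that target, gives \eqref{eq:perf} with constant $\epsilon$ for the dynamics \eqref{eq:diff} evaluated along any $\sigma$-chain of duration at most $T$.

We will choose $T$ at the end. All constants $K$ and $O(\cdot)$ below are independent of $T$ and $\sigma$ unless stated otherwise.

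A {\em record} is such a chain together with a bounded $\delta_y$. It determines $v$. Run the filter along it with $N_0=1/\epsilon$. By Lemma \ref{lem:filter}(iii) and \eqref{eq:perf},
\[
\Pi(\xi)\ge\epsilon|\xi|^2\quad\text{for all }\xi .
\]
Therefore $\epsilon I\le N\le KI$, the filter exists throughout, and $\chi\ge\epsilon|\hat\delta|^2$. The {\em pair of the record} is
\[
M=N,\qquad W=N^{-1}+\hat\delta\hat\delta'/\chi ,
\]
evaluated at the final time, with the last term omitted if $\chi=0$. Clearly $W\ge M^{-1}$. Maximizing first in $\xi$ and then in $s$ gives
\begin{equation}\label{eq:Wsup}
p'Wp=\sup_{s\ne0,\ \xi}\big[2p'\xi-s^2\Pi(\xi/s)\big]\le|p|^2/\epsilon .
\end{equation}

In the next lemma $L$ may have any number of columns. For admissible $(\bar\eta,\bar\Omega)$ at a point $\theta$, we write
\begin{gather*}
p_\tau=p-\tau(A'p+\bar C'\bar\eta),\qquad L_\tau=L+\tau(AL+\bar E\bar\Omega),\\
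\mathcal S=|\bar\eta|^2-|\bar E'p|^2+|\bar\Omega|^2-|\bar CL|^2 .
\end{gather*}

\begin{lemma}\label{lem:step}
Let a record of duration at most $T-\tau$ end at $\tilde x$ with pair $(W,M)$. Let $\theta\in\Theta^r$ satisfy $|\tilde x-x_\theta|<\sigma/2$, and let $\tau$ be small, with $\tau|f(\theta)|\le\sigma/2$. Then the record can be prolonged by $\tau$, ending at $\tilde x+\tau f(\theta)$, so that its new pair satisfies
\begin{multline*}
p_\tau'W^+p_\tau-\tr L_\tau'M^+L_\tau\\
\ge p'Wp-\tr L'ML-\tau\mathcal S-O(\tau^{3/2}).
\end{multline*}
The error is uniform over all records and over bounded sets of $(p,\bar\eta,L,\bar\Omega)$.
\end{lemma}

\begin{proof}
Prolong the chain with the constant value $\theta$, and measure time from the start of the new piece.

Solve $\dot L=AL+\bar E\bar\Omega$, changing the third block of $\bar\Omega$ by $O(\tau)$ so as to maintain $GL+\bar J\bar\Omega=0$. Lemma \ref{lem:filter}(ii) with $v=\delta_y=0$ gives
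\begin{equation}\label{eq:Mstep}
\tr L_\tau'M^+L_\tau\le\tr L'ML+\tau\big(|\bar\Omega|^2-|\bar CL|^2\big)+O(\tau^2).
\end{equation}

Now choose $s,\xi_0$ attaining \eqref{eq:Wsup} to within $\tau^2$. Since $s^2\Pi(\xi_0/s)\ge\epsilon|\xi_0|^2$, both $\xi_0$ and $s^2\Pi(\xi_0/s)$ are $O(1)$. Prolong the measurement by the constant $(G\xi_0+\bar J\bar E'p)/s$, and denote the controller's response by $v/s$. Let
\[
\dot\xi=A\xi+Bv+\bar E\bar E'p,\qquad\xi(0)=\xi_0,
\]
and put $\bar\zeta=\bar C\xi+\bar Dv$. Then $\xi/s$ produces the chosen measurement under the disturbance $\bar\omega/s$, where
\[
\bar\omega=\bar E'p+\big(0,\,0,\,G(\xi_0-\xi)/\sqrt\epsilon\big).
\]
The two summands are orthogonal, so Lemma \ref{lem:filter} gives
\begin{multline}\label{eq:Pistep}
0\le s^2\Pi^+(\xi(\tau)/s)\le s^2\Pi(\xi_0/s)\\
+\int_0^\tau\big(|\bar E'p|^2+\epsilon^{-1}|G(\xi-\xi_0)|^2-|\bar\zeta|^2\big)dt .
\end{multline}
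We have $|\bar\zeta|^2\ge\epsilon|v|^2$ and $|\xi-\xi_0|^2\le K(\tau^2+\tau\int_0^\tau|v|^2)$. For small $\tau$, \eqref{eq:Pistep} therefore forces $\int_0^\tau|v|^2=O(1)$. Hence $\xi-\xi_0=O(\sqrt\tau)$, and the middle term of the integral contributes $O(\tau^2)$. Using $B'p=-\bar D'\bar\eta$, we also get
\[
p_\tau'\xi(\tau)-p'\xi_0=\int_0^\tau\big(|\bar E'p|^2-\bar\eta'\bar\zeta\big)dt+O(\tau^{3/2}).
\]
Insert $s$ and $\xi(\tau)$ in \eqref{eq:Wsup} for the prolonged record. This gives
\[
p_\tau'W^+p_\tau\ge p'Wp+\int_0^\tau\big(|\bar E'p|^2+|\bar\zeta|^2-2\bar\eta'\bar\zeta\big)dt-O(\tau^{3/2}).
\]
Finally, use $|\bar\zeta|^2-2\bar\eta'\bar\zeta\ge-|\bar\eta|^2$ and subtract \eqref{eq:Mstep}.
\end{proof}

We can now prove that (b) implies (c).

\begin{proof}
{\em Step 1: a nonsmooth solution.} Consider all $(t,\tilde x,W,M)$ such that $t\le T$ and $(W,M)$ is the pair of a record of duration at most $t$ ending at $\tilde x$. Take the closure of this set. Let $\phi(t,\tilde x,P,\Sigma)$ be the maximum of $\tr WP-\tr M\Sigma$ over its section at $(t,\tilde x)$.

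Records of duration zero make every section nonempty. The function $\phi$ is upper semicontinuous, and it is $K$-Lipschitz in $(P,\Sigma)$. Lemma \ref{lem:step} passes to the closure. So for $t+\tau<T$, and $\theta,\tilde x,\tau$ as in the lemma,
\begin{multline}\label{eq:phistep}
\phi(t+\tau,\tilde x+\tau f,p_\tau p_\tau',L_\tau L_\tau')\\
\ge\phi(t,\tilde x,pp',LL')-\tau\mathcal S-O(\tau^{3/2}).
\end{multline}

{\em Step 2: smoothing.} We must smooth without leaving the set where $P$ has rank one and $\Sigma\ge0$. Let $\kappa>0$ be small, and take independent random variables as follows:
\begin{itemize}
\item $t$ is uniform on $[0,T]$;
\item $X$ has a smooth density supported in $|X|<\sigma/2$;
\item $S$ has a density on the matrices with $|S-I|\le\kappa$;
\item $Q$ has a density on the symmetric matrices with $0\le Q\le\kappa I$.
\end{itemize}
Define
\begin{multline}\label{eq:Phi}
\Phi(x,P,\Sigma)=K_1\kappa\,(\tr P-\tr\Sigma)\\
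+\mathbb E\,\phi\big(t,\,x+X,\,SPS',\,\Sigma+\tr(P+\Sigma)Q\big).
\end{multline}
This is an average of support functions of sets of pairs of the form
\[
\big(S'WS+(K_1\kappa-\tr MQ)I,\ \ M+(K_1\kappa+\tr MQ)I\big).
\]
The original pairs are bounded and satisfy $W\ge M^{-1}>0$. So for a large enough constant $K_1$, the new pairs satisfy \eqref{eq:coupling} with $\mu=\kappa$. Hence $\Phi$ is the support function of a compact convex set $\cW(x)$ of such pairs.

Convolution with the density of $X$ makes $\Phi$ smooth in $x$. Moreover,
\begin{equation}\label{eq:reg}
\Phi_x\text{ is Lipschitz in }(P,\Sigma),\text{ uniformly in }x,
\end{equation}
with a constant that depends on $\sigma$.

For fixed $(t,\tilde x)$, the function $\phi(t,\tilde x,pp',\Sigma)$ is convex in $(p,\Sigma)$, so it is differentiable almost everywhere. It is also differentiable at $(0,\Sigma)$ for almost every $\Sigma$, because it is convex in $\Sigma$ and varies by $O(|p|^2)$ in $p$. If $|p|^2+\tr\Sigma>0$, the random point
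\[
\big(Sp,\ \Sigma+(|p|^2+\tr\Sigma)Q\big)
\]
is therefore almost surely a point of differentiability. By dominated convergence, the envelope $H$ is differentiable in $(p,\Sigma)$ there.

The envelope is also convex in $(p,\Sigma)$ and continuous in $x$. Pointwise convergence of differentiable convex functions on an open convex set implies locally uniform convergence of their gradients \cite[Thm.~25.7]{rock}. Thus $H$ is $C^1$ where required, and $\cW$ is a metric set.

{\em Step 3: the inequality.} Fix $\theta=(x,u,w)\in\Theta^r$. If $(p,L)=0$ then \eqref{eq:cond} is immediate for small $\mu$. Otherwise, by homogeneity, let $(p,\eta,L,\Omega)$ have unit norm. Define $\bar\eta,\bar\Omega$ by \eqref{eq:adm} with $\eta_2=\Omega_2=0$. Then
\[
\bar\cD=\mathcal S+\tfrac{d}{d\tau}\big|_{\tau=0}H(x+\tau f,\,p_\tau,\,L_\tau L_\tau').
\]
Along this curve, the last two arguments of $\phi$ in \eqref{eq:Phi} are $\hat p\hat p'$ and $\hat L\hat L'$, where
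\[
\hat p=Sp_\tau,\qquad\hat L=\big[L_\tau,\ \ (|p_\tau|^2+|L_\tau|^2)^{1/2}Q^{1/2}\big].
\]
At $\tau=0$, the values and derivatives of $\hat p$ and $\hat L$ are within $O(\sqrt\kappa)$ of those of $p_\tau$ and $[L_\tau,\,0]$. These differences in velocity can be produced by choosing $\eta_2,\Omega_2=O(\sqrt\kappa)$ in \eqref{eq:adm}, with $\Omega$ padded by zero columns. So \eqref{eq:phistep} applies to $\hat p,\hat L$, with $\mathcal S$ changed by $O(\sqrt\kappa)$ and an additional error $o(\tau)$ that is uniform in $t,X,S,Q$.

Now take expectations. Since $\phi$ is bounded, the shift from $t$ to $t+\tau$ costs $O(\tau/T)$. The first term of \eqref{eq:Phi} changes by $O(\kappa\tau)$. Dividing by $\tau$ and letting $\tau\to0$ gives
\[
\bar\cD\ge-K(\sqrt\kappa+1/T).
\]
In \eqref{eq:ident} we have $\mathcal R\ge\epsilon/2$. Choose $\kappa$ and $T$ so that $K(\sqrt\kappa+1/T)\le\epsilon/4$, and then choose $\sigma$. We obtain \eqref{eq:cond} with $\rho=1/\epsilon$ and some $\mu>0$. This completes the proof of Theorem \ref{thm:main}.
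\end{proof}

\section{Global $L^2$-Gain by State Feedback}\label{sec:global}

We now show that when the state is measured, large perturbations cost nothing extra. The class below contains every time-invariant system of the form used for robust control in \cite{ms14} that meets our Lipschitz assumption.

\begin{theorem}\label{thm:global}
Suppose $f=f_1(x,u)+f_2(x,w)$, $h(x,w)=x$, and $\Theta$ is the whole space. Then $\alpha$ is globally achievable if and only if condition (c) of Theorem \ref{thm:main} holds.
\end{theorem}

The controller stores a path from the target to an estimate of the state. It moves this path using a fictitious disturbance whose energy is essentially no larger than that of the true one. No geodesics are needed.

\begin{proof}
Necessity follows from Theorem \ref{thm:main}. For sufficiency, that theorem lets us use the metric set \eqref{eq:Phi}. Choose $\epsilon$ so that \eqref{eq:wcond} holds.

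{\em Step 1: a differential feedback.} Define the squared Finsler norm
\[
V(x,\delta)=\max_p\big[2p'\delta-H(x,p,0)\big].
\]
It satisfies $\mu|\delta|^2\le V\le\mu^{-1}|\delta|^2$. The function $H(x,\cdot,0)$ is strongly convex, and \eqref{eq:reg} gives
\[
|H_p(x,p,0)-H_p(\tilde x,p,0)|\le K|x-\tilde x||p|.
\]
So the maximizer $p(x,\delta)$, which satisfies $Wp=\delta$, is unique and locally Lipschitz. Also $V$ is $C^1$, with $V_\delta=2p'$ and $V_x=-H_x$. Put
\[
k(x,u,\delta)=-(\bar D'\bar D)^{-1}(B'p+\bar D'\bar C\delta).
\]
This is locally Lipschitz and independent of $w$, and $|k|\le K|\delta|$. Take $v=k$, $\bar\eta=\bar\zeta$ and $L=\bar\Omega=0$ in \eqref{eq:wcond}. The result is
\[
V_xf+V_\delta(A\delta+Bv)\le-|\bar\zeta|^2-|\bar E'p|^2 .
\]
With $\lambda=\epsilon\mu$, it follows that for all $\theta,\delta,\omega$,
\begin{multline}\label{eq:diffdiss}
V_xf+V_\delta(A\delta+Bv+E\omega)\\
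\le\beta|\omega|^2-|\zeta|^2-\lambda(V+|v|^2).
\end{multline}

{\em Step 2: a fictitious disturbance.} Let $\Gamma\ge4$, let $\hat x$ be the estimate defined below, and put $e=y-\hat x$. Define
\[
\psi(\omega)=|\omega|^2-2\Gamma e'\big[f_2(\hat x,w^\star+\omega)-f_2(\hat x,w^\star)\big].
\]
For $e\ne0$, the map $\varsigma\mapsto\psi(|e|\varsigma)/|e|^2$ vanishes at $0$, is positive outside the ball of radius $2\Gamma\ell$, and is $6\Gamma\ell$-Lipschitz inside it. So there is a fixed finite set $\{\varsigma_j\}$ for which the points $\omega_j=|e|\varsigma_j$ satisfy $\min_j\psi(\omega_j)\le\inf\psi+|e|^2/2$. Take weights $\pi_j$ that sum to one and are proportional to
\[
\max\big\{0,\ |e|^2/2+\min_i\psi(\omega_i)-\psi(\omega_j)\big\}.
\]
When $e=0$, all $\omega_j$ vanish and any weights will do. Then
\begin{equation}\label{eq:aim}
\textstyle\sum_j\pi_j\psi(\omega_j)\le\psi(\omega)+|e|^2\quad\text{for every }\omega .
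\end{equation}

{\em Step 3: the controller.} Its state consists of $\hat x$ and a Lipschitz path $\gamma(t,s)$, $s\in[0,1]$. Both start at $x^\star(0)$ and evolve by
\begin{align*}
\dot{\hat x}&=\textstyle\sum_j\pi_jf(\hat x,u,w^\star+\omega_j)+2\ell e,\\
\partial_t\gamma&=\textstyle\sum_j\pi_jf(\gamma,\upsilon,w^\star+s\omega_j),\\
\partial_s\upsilon&=k(\gamma,\upsilon,\partial_s\gamma),\quad\upsilon(t,0)=u^\star,\quad u=\upsilon(t,1).
\end{align*}
Let $\kappa>0$ be small, and define $\tau\le1$ by $\exp(\lambda\tau/2)=1+\kappa$. At each multiple of $\tau$ the path is reset. The new path traverses the old one for $s\le1/(1+\kappa)$, and then follows the straight segment to $\hat x$.

The weights have local Lipschitz constant $O(1+1/|e|)$ in $(\hat x,e)$, and their variations multiply only differences of size $O(|e|)$. Between resets the closed loop is thus a Carath\'eodory equation for $(x,\hat x,\gamma)$, with $\gamma\in W^{1,\infty}$. It is locally Lipschitz and has linear growth, so it has a unique solution for all time. By uniqueness, $\gamma(t,0)=x^\star(t)$.

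{\em Step 4: the estimation error.} Let $a=x-\hat x$, so that $e=a+\nu$. Put $\hat\omega^2=\sum_j\pi_j|\omega_j|^2$ and
\[
\Delta_f=f_2(\hat x,w)-\textstyle\sum_j\pi_jf_2(\hat x,w^\star+\omega_j).
\]
Then $|\Delta_f|\le\ell(|\omega|+\hat\omega)$, and \eqref{eq:aim} gives $2\Gamma e'\Delta_f\le|\omega|^2-\hat\omega^2+|e|^2$. Also
\[
\dot a=f(x,u,w)-f(\hat x,u,w)+\Delta_f+d-2\ell e .
\]
Differentiate $\Gamma|a|^2$, write $a'\Delta_f=e'\Delta_f-\nu'\Delta_f$, and apply Young's inequality to the terms containing $d$ and $\nu$. After integration,
\begin{multline}\label{eq:aest}
\Gamma|a(T)|^2+\Gamma\|a\|^2+(1-\kappa)\|\hat\omega\|^2\\
\le(1+\kappa)\|\omega\|^2+K_{\Gamma,\kappa}\,\mathcal N,
\end{multline}
where $\mathcal N=|\delta(0)|^2+\|d\|^2+\|\nu\|^2$.

The gap $b=\hat x-\gamma(t,1)$ vanishes after each reset, and $|\dot b|\le\ell|b|+2\ell|e|$ in between. Hence $\|b\|^2$, $|b(T)|^2$ and the sum of the values of $|b|^2$ just before the resets are each at most $K\|e\|^2$.

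{\em Step 5: the path energy.} Let $\cE=\int_0^1V(\gamma,\partial_s\gamma)\,ds$ and $\hat z=g(\gamma(t,1),u)$. Apply \eqref{eq:diffdiss} at $(\gamma,\upsilon,w^\star+s\omega_j)$, with $\delta=\partial_s\gamma$ and $\omega=\omega_j$. Average over $j$, integrate over $s$, and use the Cauchy-Schwarz inequality to get
\[
\dot\cE\le\beta\hat\omega^2-|\hat z-z^\star|^2-\lambda\big(\cE+|u-u^\star|^2\big).
\]
At a reset, homogeneity of $V$ gives
\[
\cE^+\le(1+\kappa)\cE+(1+\kappa^{-1})|b|^2/\mu .
\]
Multiply $\cE$ by $\exp(\lambda t'/2)$, where $t'$ is the time since the last reset. This factor absorbs the $1+\kappa$ at each reset, and integration gives
\begin{multline}\label{eq:Eest}
\cE(T)+\tfrac\lambda2\textstyle\int_0^T\cE+\|\hat z-z^\star\|^2+\lambda\|u-u^\star\|^2\\
\le(1+\kappa)\beta\|\hat\omega\|^2+K_\kappa\|e\|^2 .
\end{multline}

To finish, note that $x-\gamma(t,1)=a+b$ and $|\gamma(t,1)-x^\star|^2\le\cE/\mu$. By \eqref{eq:aest}, $\|e\|^2\le4\|\omega\|^2/\Gamma+K_{\Gamma,\kappa}\mathcal N$. Combining these with \eqref{eq:aest} and \eqref{eq:Eest} gives
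\[
\|z-z^\star\|^2\le\Big(\frac{(1+\kappa)^3}{1-\kappa}\beta+\frac{K_\kappa}{\Gamma}\Big)\|\omega\|^2+K_{\Gamma,\kappa}\,\mathcal N .
\]
Since $\beta<\alpha^2$, we can choose $\kappa$ and then $\Gamma$ to make the bracket less than $\alpha^2$. The same estimates bound $|\delta(T)|^2$, $\|\delta\|^2$ and $\|v\|^2$ by a multiple of $\|\omega\|^2+\mathcal N$. Therefore \eqref{eq:perf} holds with a sufficiently small constant in place of $\epsilon$.
\end{proof}

\section{Computation and Examples}\label{sec:comp}

Suppose $\Theta=\{\theta:c_i(\theta)\ge0\}$ for finitely many polynomials $c_i$, one of which defines a ball. Suppose also that $f,g,h$ agree with polynomials near $\Theta$.

Write $Z=(P,\Sigma)$ and $\tr Z=\tr P+\tr\Sigma$. Let $\Delta$ be the set where $P,\Sigma\ge0$ and $\tr Z=1$. We search over
\[
\Phi(x,Z)=(\tr Z)\,\varphi(x,Z/\tr Z)
\]
with $\varphi$ polynomial. On $\Delta$, the matrices $W=\Phi_P$ and $M=-\Phi_\Sigma$ are polynomial in $(x,Z)$ and linear in $\varphi$. For all $\theta\in\Theta$ we require:
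\begin{enumerate}
\item On $\Delta$, the Hessian of $\varphi$ in $Z$ is positive definite on directions of zero trace.
\item On $\Delta$, the block matrix in \eqref{eq:coupling} is positive definite.
\item The left side of \eqref{eq:cond} is positive at $(sp,\eta,sL,\Omega)$ whenever $|p|^2+|L|^2=1$ and $s^2+|\eta|^2+|\Omega|^2=1$.
\end{enumerate}

Write $P$ and $\Sigma$ as Gram matrices, and test the matrix inequalities on unit vectors. Each requirement then says that a polynomial, affine in $(\varphi,\rho)$, is positive on the product of $\Theta$ with some spheres. By Putinar's theorem \cite{putinar}, a polynomial that is positive on such a set equals a sum of squares plus a combination of the defining inequalities with sum-of-squares coefficients.

{\em Level $j$} of the hierarchy asks for $\rho\ge1$ and $\varphi$ of degree at most $j$ such that each of the three polynomials, minus $1/j$, has such a representation of degree at most $2j$. This is a semidefinite program.

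\begin{theorem}\label{thm:sdp}
Under these assumptions, $\alpha$ is locally achievable if and only if some level of the hierarchy is feasible.
\end{theorem}

\begin{proof}
Suppose a level is feasible. By compactness, requirements 1--3 hold uniformly on a neighbourhood of $\Theta$. Requirements 1 and 2 also hold on a compact convex neighbourhood $\Delta'$ of $\Delta$ in the hyperplane $\tr Z=1$. Let $\cW(x)$ be the convex hull of the pairs $(\Phi_P,-\Phi_\Sigma)$ over $\Delta'$. By convexity and homogeneity, its support function equals $\Phi$ on the cone over $\Delta'$. So $\cW$ is a metric set, and requirement 3 gives \eqref{eq:cond}.

Conversely, suppose $\alpha$ is locally achievable, and take $\Phi$ from \eqref{eq:Phi}. Let $Y$ have a smooth compactly supported density on the space $\{\tr Z=0\}$. For $\tr Z>0$, put
\[
\Phi_i(x,Z)=\mathbb E\,\Phi\big(x,\,Z+(\tr Z)Y/i\big)+|Z|^2/(i\tr Z).
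\]
This function is smooth and homogeneous of degree one, and it satisfies requirement 1. Its gradient pairs on $\Delta$ lie within $O(1/i)$ of $\cW(x)$, so requirement 2 holds for large $i$. By \eqref{eq:reg}, $\partial_x\Phi_i\to\Phi_x$ uniformly on $\Delta$.

Now let $(x_i,Z_i)\to(x,Z)$ with $Z=(pp',LL')\in\Delta$. Every limit of the gradients of $\Phi_i(x_i,\cdot)$ at $Z_i$ is a subgradient of $\Phi(x,\cdot)$ at $Z$, and so corresponds to a maximizing pair. Because $H$ is differentiable, all maximizing pairs have the same $Wp$ and $M$. By compactness, the left side of \eqref{eq:cond} for $\Phi_i$ converges uniformly to that for $\Phi$. Thus requirement 3 holds for large $i$.

Finally, approximate such a $\Phi_i$ in $C^2$ by a polynomial on a compact neighbourhood of the relevant part of $\{\tr Z=1\}$. The three strict inequalities persist, and Putinar's theorem applies.
\end{proof}

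We give no bound on the level required. Two examples show what is gained over a single pair of metrics, and what cannot be expected.

{\em A single pair can fail for every $\alpha$.} There are $2\times2$ matrices $A_1,A_2$ whose time-varying convex combinations are uniformly exponentially stable, but which have no common quadratic Lyapunov function \cite{dm}. Consider
\[
\dot x=\big(w_1A_1+(1-w_1)A_2\big)x+w_2,\qquad z=y=x,
\]
near $\Theta=\{x=0,\ u=0,\ w_2=0,\ 0\le w_1\le1\}$. Uniform exponential stability persists for targets near $\Theta$. So $v=0$ achieves some finite $\alpha$, and Theorem \ref{thm:sdp} certifies it. On the other hand, $f=0$ on $\Theta$. For a single pair, \eqref{eq:cond} would then give $A_iW(0)+W(0)A_i'<0$ for $i=1,2$, which is impossible.

{\em Output feedback need not be global.} Let $\Theta$ be the whole space, and consider
\[
\dot x=u+w,\qquad z=x,\qquad y=(\cos x,\ \sin x).
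\]
Here $G'G=1$, so $v=-KG'\delta_y$ gives differential gain $1/K$ for any $K>0$. Thus every $\alpha>0$ is locally achievable. Now take the zero target and zero disturbances. From $x(0)=0$, \eqref{eq:perf} forces $u=0$. The constant $x=2\pi$ produces the same measurement, so it is also a closed-loop solution, and it violates \eqref{eq:perf} for large $T$. No $\alpha$ is globally achievable. Hence the assumption on the measurement in Theorem \ref{thm:global} cannot simply be dropped.

\begin{thebibliography}{99}

\bibitem{dgkf} J. C. Doyle, K. Glover, P. P. Khargonekar, and B. A. Francis, ``State-space solutions to standard $H_2$ and $H_\infty$ control problems,'' {\em IEEE Trans. Automat. Control}, vol. 34, 1989.

\bibitem{ga} P. Gahinet and P. Apkarian, ``A linear matrix inequality approach to $H_\infty$ control,'' {\em Int. J. Robust Nonlinear Control}, vol. 4, 1994.

\bibitem{vds} A. J. van der Schaft, ``$L_2$-gain analysis of nonlinear systems and nonlinear state feedback $H_\infty$ control,'' {\em IEEE Trans. Automat. Control}, vol. 37, 1992.

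\bibitem{jb} M. R. James and J. S. Baras, ``Robust $H_\infty$ output feedback control for nonlinear systems,'' {\em IEEE Trans. Automat. Control}, vol. 40, 1995.

\bibitem{bb} T. Ba\c{s}ar and P. Bernhard, {\em $H^\infty$-Optimal Control and Related Minimax Design Problems}, 2nd ed. Birkh\"auser, 1995.

\bibitem{ia} A. Isidori and A. Astolfi, ``Disturbance attenuation and $H_\infty$-control via measurement feedback in nonlinear systems,'' {\em IEEE Trans. Automat. Control}, vol. 37, 1992.

\bibitem{ms14} I. R. Manchester and J.-J. E. Slotine, ``Control contraction metrics, robust control, and observer duality,'' arXiv:1403.5364, 2014.

\bibitem{ms17} I. R. Manchester and J.-J. E. Slotine, ``Control contraction metrics: Convex and intrinsic criteria for nonlinear feedback design,'' {\em IEEE Trans. Automat. Control}, vol. 62, 2017.

\bibitem{ms18} I. R. Manchester and J.-J. E. Slotine, ``Robust control contraction metrics: A convex approach to nonlinear state-feedback $H^\infty$ control,'' {\em IEEE Control Syst. Lett.}, vol. 2, 2018.

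\bibitem{koelewijn} P. J. W. Koelewijn, R. T\'oth, H. Nijmeijer, and S. Weiland, ``Nonlinear tracking and rejection using linear parameter-varying control,'' arXiv:2104.09938, 2021.

\bibitem{yi} B. Yi, R. Wang, and I. R. Manchester, ``On necessary conditions of tracking control for nonlinear systems via contraction analysis,'' arXiv:2009.08662, 2020.

\bibitem{chaffey} T. L. Chaffey and I. R. Manchester, ``Control contraction metrics on Finsler manifolds,'' arXiv:1803.01034, 2018.

\bibitem{ag} P. Apkarian and P. Gahinet, ``A convex characterization of gain-scheduled $H_\infty$ controllers,'' {\em IEEE Trans. Automat. Control}, vol. 40, 1995.

\bibitem{wu} F. Wu, X. H. Yang, A. Packard, and G. Becker, ``Induced $L_2$-norm control for LPV systems with bounded parameter variation rates,'' {\em Int. J. Robust Nonlinear Control}, vol. 6, 1996.

\bibitem{ld} J.-W. Lee and G. E. Dullerud, ``Optimal disturbance attenuation for discrete-time switched and Markovian jump linear systems,'' {\em SIAM J. Control Optim.}, vol. 45, 2006.

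\bibitem{essick} R. Essick, J.-W. Lee, and G. E. Dullerud, ``Control of linear switched systems with receding horizon modal information,'' {\em IEEE Trans. Automat. Control}, vol. 59, 2014.

\bibitem{bmm} F. Blanchini, S. Miani, and F. Mesquine, ``A separation principle for linear switching systems and parametrization of all stabilizing controllers,'' {\em IEEE Trans. Automat. Control}, vol. 54, 2009.

\bibitem{hh} K. Hirata and J. P. Hespanha, ``$L_2$-induced gain analysis for a class of switched systems,'' in {\em Proc. IEEE Conf. Decision and Control}, 2009.

\bibitem{ninite} L. Ninite, A. Banse, G. O. Berger, and R. M. Jungers, ``Robust optimal control of arbitrarily switched systems: A path-complete framework,'' arXiv:2607.15055, 2026.

\bibitem{goebel} R. Goebel, A. R. Teel, T. Hu, and Z. Lin, ``Conjugate convex Lyapunov functions for dual linear differential inclusions,'' {\em IEEE Trans. Automat. Control}, vol. 51, 2006.

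\bibitem{krylov} N. V. Krylov, ``On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients,'' {\em Probab. Theory Related Fields}, vol. 117, 2000.

\bibitem{ks} N. N. Krasovskii and A. I. Subbotin, {\em Game-Theoretical Control Problems}. Springer, 1988.

\bibitem{rock} R. T. Rockafellar, {\em Convex Analysis}. Princeton University Press, 1970.

\bibitem{putinar} M. Putinar, ``Positive polynomials on compact semi-algebraic sets,'' {\em Indiana Univ. Math. J.}, vol. 42, 1993.

\bibitem{dm} W. P. Dayawansa and C. F. Martin, ``A converse Lyapunov theorem for a class of dynamical systems which undergo switching,'' {\em IEEE Trans. Automat. Control}, vol. 44, 1999.

\end{thebibliography}

\end{document}
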